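\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pH}{{}^{\mathrm{perv}}\!H}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Length of local cohomology modulo $p$]{The $D$--module length of local cohomology under reduction modulo $p$}
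\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $D$--module length of a local cohomology module of a
polynomial ring does not increase under reduction modulo a large prime,
whatever the singularities of the ideal. More precisely, the composition
factors in characteristic $p$ can be matched with distinct composition factors
in characteristic zero having the same support. We also determine the largest
possible length of $R_f$ in characteristic $p$ for $f$ of given degree. As an
application, if the primitive cohomology of a smooth projective family has
irreducible complex monodromy, then for large $p$ the monodromy on the
$\FF_p$--\'etale cohomology of its reduction modulo $p$ is absolutely
irreducible or zero.
\end{abstract}

\maketitle

\section{The length does not go up modulo $p$}\label{sec.length}

For an algebraically closed field $k$ we write $R=k[x_1,\dots,x_n]$ and let
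$D=D_k$ be the ring of $k$--linear differential operators on $R$, divided powers
included. The length of a $D$--module is denoted by $\ell$. Given two finite
sequences $f$ and $g$ of nonzero polynomials, generating ideals $I$ and $J$, we
consider the $D$--module
\[
    M=H^j_J\bigl(H^i_I(R)\bigr).
\]
The main case is $M=H^i_I(R)$, where $g$ is empty and $j=0$. By
Lyubeznik \cite{Lyu93,Lyu97}, $M$ has finite length in every characteristic.

Suppose that $k$ has characteristic zero, and let $A\subseteq k$ be a finitely
generated subring containing the coefficients of $f$ and $g$. A \emph{reduction}
is a homomorphism $s\colon A\to k_s$ to an algebraically closed field of positive
characteristic. Applying $s$ to the coefficients and then taking local cohomology
gives a $D_{k_s}$--module $M_s$. A statement holds for \emph{almost all} $s$ if
there is a nonzero $a\in A$ such that it holds whenever $s(a)\neq0$.\footnote{For
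$A=\ZZ$ this excludes finitely many primes. Enlarging $A$ is harmless: by
Chevalley's theorem almost every reduction of $A$ extends to a reduction of the
larger ring at which a given nonzero element does not vanish.}

\begin{theorem}\label{thm.main}
For almost all reductions $s$ one has $\ell(M_s)\le\ell(M)$.
\end{theorem}

The lengths in the two characteristics were studied by Katzman, Ma, Smirnov and
Zhang \cite{KMSZ} and by Bitoun \cite{Bit}; see also \cite{HW} for recent work in
characteristic $p$. In \cite{KMSZ} both lengths are bounded in terms of the
degrees of the generators. For isolated singularities, \cite{KMSZ} and \cite{Bit}
compute the length in characteristic $p$ from the stable part of a Frobenius
action. That the vanishing of $H^i_I(R)$ passes to large characteristic follows
from the methods of \cite{BBLSZ}. Beyond this, to our knowledge, the inequality
was available only where both sides can be computed.

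The length of $M_s$ depends on the arithmetic of $s$. If $f$ defines the cone over
a smooth plane cubic, then $H^1_{(f)}(R)$ has length $3$ in characteristic zero,
length $2$ at an ordinary reduction and length $1$ at a supersingular one. Some
primes have to be excluded: for the Stanley--Reisner ideal of the six--vertex real
projective plane, $H^4_I(R)$ is nonzero only in characteristic $2$.

The obstacle to a comparison is that a $D$--submodule of $M_s$ might consist of
elements whose degrees and pole orders grow with $p$, so that it leaves no trace
in characteristic zero. The first of the two ingredients of the proof removes this
obstacle. To state it, let
\[
    C^{j,i}=\bigoplus_h R_h
\]
be the double \v Cech complex of $g$ and $f$. Here $h$ runs over the products of
$j$ members of $g$ and $i$ members of $f$, with distinct indices. Let $d'$ and
$d''$ be the differentials raising $j$ and $i$. An element of $M$ is the class of
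the first member of a pair
\begin{equation}\label{eq.pair}
    (c,c')\in C^{j,i}\oplus C^{j+1,i-1},\qquad d''c=0,\quad d'c=d''c'.
\end{equation}
We call the element \emph{small} if the pair can be chosen such that its entry in
each summand $R_h$ has the form $w/h$ with $w\in R$ and $\deg w\le\deg h$. The
small elements form a finite dimensional subspace of $M$.

\begin{proposition}\label{prop.small}
Let $k$ have positive characteristic. Let $N_0\subsetneq\dots\subsetneq N_l$ be
$D$--submodules of $M$, and let $Q_\nu$ be an associated prime of
$N_\nu/N_{\nu-1}$ for $1\le\nu\le l$. Then there are $D$--submodules
$N'_0\subsetneq\dots\subsetneq N'_l$ of $M$ and small elements $m_\nu\in N'_\nu$
with the following properties.
\begin{enumerate}
\item[(a)] $(N'_{\nu-1}:_R m_\nu)=Q_\nu$.
\item[(b)] If $Q_\nu$ is a maximal ideal, then $m_\nu$ is the class of a cochain
whose entries have the form $w/h$ with $\deg w\le\deg h-n$.
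\end{enumerate}
\end{proposition}

This is a consequence of Frobenius descent and is proved in
Section~\ref{sec.descent}. The second ingredient is standard. Recall that a simple
$D$--module $L$ has exactly one associated prime $P$, because the elements killed
by a power of a given ideal form a $D$--submodule. We call $P$ \emph{the prime of
$L$}; thus $\Supp L=V(P)$.

\begin{lemma}\label{lem.absolute}
Let $k_0\subseteq K$ be algebraically closed fields of characteristic zero and let
$L$ be a simple $D_{k_0}$--module with prime $P$. Then $K\otimes_{k_0}L$ is a
simple $D_K$--module with prime $PK[x]$.
\end{lemma}
\begin{proof}
By Quillen's lemma \cite{Qui} the endomorphism ring of $L$ is $k_0$, so
$K\otimes L$ is simple by the density theorem. It contains the domain
$K[x]/PK[x]$.
\end{proof}

We pass from positive characteristic to characteristic zero by an ultraproduct, in
the manner of \cite{vdDS}.

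\begin{proof}[Proof of Theorem \ref{thm.main}]
Suppose the theorem fails. For each nonzero $a\in A$ choose a reduction $s_a$ with
$s_a(a)\ne0$ at which it fails, and write $k_a$, $C_a$, $M_a$ for the
corresponding field, double complex and module. As $A$ is a domain, there is an
ultrafilter $\cU$ on $A\setminus\{0\}$ containing all the sets
$aA\setminus\{0\}$ with $a\neq0$. We say ``for most $a$'' to mean for all $a$ in
some member of $\cU$. The ultraproduct $K=\prod_\cU k_a$ is an algebraically
closed field, and by the choice of $\cU$ the map $A\to K$ is injective. Let $k_0$
be the algebraic closure in $k$ of the fraction field of $A$, and extend $A\to K$
to an embedding of $k_0$. Let $C_K$ and $M_K$ be the double complex and the module
defined by $f$ and $g$ over $K$. Both $M$ and $M_K$ arise by extension of scalars
from the same module over $k_0$, so Lemma~\ref{lem.absolute} gives
$\ell(M_K)=\ell(M)$.

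A polynomial $w\in K[x]$ is the same as a family of polynomials $w_a\in k_a[x]$ of
bounded degree, up to equality for most $a$. This gives an injective map of double
complexes $C_K\to\prod_\cU C_a$. It commutes with $K$, with the $x_\mu$ and with
the $\partial/\partial x_\mu$, and so is linear over the Weyl algebra $D_K$.
Ultraproducts are exact, hence we obtain a $D_K$--linear map
\[
    \theta\colon M_K\longrightarrow\textstyle\prod_\cU M_a .
\]
Every family of small elements $m_a\in M_a$ is the image of a small element of
$M_K$. Indeed, represent $m_a$ by a pair $(c_a,c'_a)$ as in the definition. The
numerators have bounded degree, so these pairs come from a pair $(c,c')$ in $C_K$
with entries of the same form. It satisfies \eqref{eq.pair} because
$C_K\to\prod_\cU C_a$ is injective.

Put $l=\ell(M)+1$. Each $M_a$ contains a strict chain of length $l$. For most $a$,
Proposition~\ref{prop.small} provides submodules $N'_{\nu,a}$ and small elements
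$m_{\nu,a}\in N'_{\nu,a}\setminus N'_{\nu-1,a}$. Define $D_K$--submodules
$\widetilde N_\nu$ of $M_K$, and choose small elements $m_\nu$, by
\begin{equation}\label{eq.lift}
    \widetilde N_\nu=\theta^{-1}\bigl(\textstyle\prod_\cU N'_{\nu,a}\bigr),
    \qquad \theta(m_\nu)=(m_{\nu,a})_a .
\end{equation}
Then $m_\nu\in\widetilde N_\nu\setminus\widetilde N_{\nu-1}$ for $1\le\nu\le l$.
Thus $\ell(M_K)\ge l$, a contradiction.
\end{proof}

\begin{remark}
The chain \eqref{eq.lift} stays strict after intersecting it with the submodule
generated by the small elements, and the formation of this submodule commutes with
field extension. Its length therefore also bounds $\ell(M_s)$. For
$M=H^1_{(f)}(R)=R_f/R$ we find
\[
    \ell\bigl(k_s[x]_{f_s}\bigr)\le\ell\bigl(D\cdot f^{-1}\bigr)
    \qquad\text{for almost all } s .
\]
For isolated singularities, Bitoun \cite{Bit} proposed $D\cdot f^{-1}$ as the
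counterpart of $R_f$ at ordinary primes, and Musta\c t\u a and Olano \cite{MO}
showed that its length is at least the predicted one and can be larger. The
inequality above holds for every nonzero $f$.
\end{remark}

\begin{remark}
If $I\subseteq J=(x_1,\dots,x_n)$, then $M$ is a direct sum of copies of the simple
module $H^n_J(R)$, and their number is the Lyubeznik number $\lambda_{j,n-i}$ of
$R/I$ at the origin \cite{Lyu93}. So the Lyubeznik numbers of almost all
reductions are bounded by those in characteristic zero.
\end{remark}

\section{Supports of the composition factors}\label{sec.supports}

The same argument also locates the composition factors of $M_s$. Let $k$ have
characteristic zero and let $P_1,\dots,P_{\ell(M)}$ be the primes of the
composition factors of $M$, listed with repetitions. Fix generators of these
ideals and enlarge $A$ to contain their coefficients. We write $P_{\rho,s}$ for
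the ideal generated by the reductions of the generators of $P_\rho$.

\begin{theorem}\label{thm.supports}
For almost all $s$ the following holds. If $L_1,\dots,L_l$ are the factors of a
composition series of $M_s$, then there are pairwise distinct indices
$\rho(1),\dots,\rho(l)$ such that $\Supp L_\nu=V(P_{\rho(\nu),s})$ for all $\nu$.
\end{theorem}

In particular, the associated primes of the modules $M_s$ all come from one finite
list of varieties in characteristic zero. For the proof we need to bound the
degrees of the supports.

\begin{proposition}\label{prop.degree}
Let $k$ have positive characteristic and let $0\le t\le n$. Then
\[
    \sum_L\deg(\Supp L)\le\sum_h\binom{\deg h}{t},
\]
where $L$ runs over those factors of a composition series of $M$ whose support has
codimension $t$, and $h$ runs over the summands of $C^{j,i}$.
\end{proposition}
\begin{proof}
Write $x=(z,y)$, with $t$ variables $z$ and $n-t$ variables $y$. After a general
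linear change of coordinates, each of the supports in question projects to the
$y$--space by a finite, generically \'etale map whose degree is the degree of the
support. Let $k'$ be an algebraic closure of $k(y)$. By flatness,
$M'=M\otimes_{k[y]}k'$ is the module defined by $f$ and $g$ over $k'[z]$, and the
composition series of $M$ induces a chain of $D_{k'}$--submodules of $M'$.

Let $L$ be one of our factors and $Q$ its prime. Every element of $L\otimes k'$ is
killed by a power of $Q$, and $L\otimes k'$ contains $(R/Q)\otimes k'$, the
coordinate ring of $\deg V(Q)$ distinct points. So $L\otimes k'$ is a direct sum of
$\deg V(Q)$ nonzero submodules, each supported at one point. Hence the chain can be
refined to one in which at least $\sum_L\deg(\Supp L)$ steps have a maximal ideal
as an associated prime.

Omit repeated terms and apply Proposition~\ref{prop.small} over $k'[z]$. The
elements $m_\nu$ belonging to these steps are linearly independent over $k'$,
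since $m_\nu\in N'_\nu\setminus N'_{\nu-1}$. By part (b) they are classes of
cochains with entries $w/h$, where $w\in k'[z]$ has degree at most $\deg h-t$. Such
polynomials form a space of dimension $\binom{\deg h}{t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.supports}]
Suppose the theorem fails. Choose reductions $s_a$ at which it fails, and define
$\cU$, $K$ and $\theta$ as in the proof of Theorem~\ref{thm.main}. By that theorem
$\ell(M_a)$ is bounded for most $a$, so it takes a single value $l$ for most $a$.
Let $Q_{1,a},\dots,Q_{l,a}$ be the primes of the factors of a composition series
of $M_a$. Apply Proposition~\ref{prop.small} to these series and define
$\widetilde N_\nu$ and $m_\nu$ by \eqref{eq.lift}. By part (a),
\[
    Q_\nu:=(\widetilde N_{\nu-1}:m_\nu)
    =\{\,w\in K[x]\mid w_a\in Q_{\nu,a}\text{ for most }a\,\},
\]
which is a prime ideal. It is associated to
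$\widetilde N_\nu/\widetilde N_{\nu-1}$, and is therefore the prime of one of the
composition factors of this quotient. Apply Lemma~\ref{lem.absolute} to
$k_0\subseteq k$ and to $k_0\subseteq K$. Together with the Jordan--H\"older
theorem it yields distinct indices $\rho(\nu)$ such that $Q_\nu$ is generated by
the images of the chosen generators of $P_{\rho(\nu)}$.

Fix $\nu$ and put $P=P_{\rho(\nu)}$. For most $a$ we have
$V(Q_{\nu,a})\subseteq V(P_{s_a})$. Suppose this inclusion is strict for most $a$.
By Proposition~\ref{prop.degree} the degree of $V(Q_{\nu,a})$ is at most a constant
$\Delta$ independent of $a$, so this variety is the zero set of polynomials of
degree at most $\Delta$ \cite{Hei}. Choose $w_a\in Q_{\nu,a}$ of degree at most
$\Delta$ which does not vanish on $V(P_{s_a})$. These polynomials define an element
$w\in Q_\nu$. Writing $w$ in terms of the generators of $P$ shows that
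$w_a\in P_{s_a}$ for most $a$, which is absurd.

Thus $V(Q_{\nu,a})=V(P_{\rho(\nu),s_a})$ for all $\nu$ and most $a$. This
contradicts the choice of the $s_a$.
\end{proof}

For a polynomial $f$ of degree $\delta$, the bound of \cite{KMSZ} is
$\ell(R_f)\le(\delta+1)^n$. In positive characteristic
Proposition~\ref{prop.degree} gives the exact maximum, which for large $\delta$ is
smaller by a factor of about $n!$.

\begin{corollary}\label{cor.sharp}
Let $k$ have positive characteristic and let $f\in R$ have degree $\delta\ge1$.
Then
\[
    \ell(R_f)\le\sum_{t=0}^n\binom{\delta}{t}.
\]
Equality holds if $f$ defines $\delta$ affine hyperplanes in general position.
\end{corollary}
\begin{proof}
The module $R$ is simple and $R_f/R=H^1_{(f)}(R)$ is supported in positive
codimension, so the bound follows from Proposition~\ref{prop.degree}. Let $f$ be a
product of $\delta$ general polynomials of degree one. Any $t\le n$ of them
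generate a prime $Q$ of height $t$, and these primes are distinct. The module
$H^t_Q(R)$ is a subquotient of $R_f$ having $Q$ as an associated prime. Hence each
such $Q$ is the prime of a composition factor of $R_f$.
\end{proof}

\section{Monodromy of $\FF_p$--cohomology}\label{sec.monodromy}

Let $S$ be a smooth irreducible complex variety and let $\pi\colon Y\to S$ be
smooth and projective, with connected fibres of dimension $d$. For $1\le i\le d$
let
\[
    \cP^i=\coker\bigl(R^{i-2}\pi_*\CC\to R^i\pi_*\CC\bigr)
\]
be the primitive local system for a relatively ample class. Choose a model of $\pi$
over a finitely generated subring $A\subseteq\CC$. For almost all reductions $s$
the scheme $S_s$ is integral. Let $\kappa$ be its function field, $p$ the
characteristic and $Y_\kappa$ the generic fibre of $Y_s\to S_s$. The group
$\Gal(\kappa^{\mathrm{sep}}/\kappa)$ acts on
\[
    V^i_s=H^i_{\text{\'et}}(Y_{\kappa^{\mathrm{sep}}},\FF_p).
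\]

\begin{theorem}\label{thm.monodromy}
For almost all $s$, the length of the representation
$V^i_s\otimes\overline{\FF}_p$ is at most the length of the local system $\cP^i$.
In particular, if $\cP^i$ is irreducible, then $V^i_s$ is zero or absolutely
irreducible for almost all $s$.
\end{theorem}

For the classical moduli families the image of this representation is known; see
Igusa \cite{Igu}, Faltings and Chai \cite{FC} and Ekedahl \cite{Eke}. For general
families, D'Addezio's theorem \cite{DA} describes the Zariski closure of the
$p$--adic monodromy, but does not control its reduction modulo $p$.
Theorem~\ref{thm.monodromy} needs no ordinarity assumption and no degenerate fibre.
It applies, for example, to the geometric $p$--torsion points of any polarized
abelian scheme with irreducible complex monodromy.

We use the following construction of Lyubeznik \cite[Section 4]{Lyu97}. Let
$(T,\mathfrak m)$ be a complete regular local ring of characteristic $p$ and $H$ an
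artinian $T$--module with a $p^e$--linear endomorphism $\varphi$. The Matlis dual
of the linearization of $\varphi$ is a map $H^\vee\to F^{e*}H^\vee$, and one puts
\[
    \cH(H)=\varinjlim\bigl(H^\vee\to F^{e*}H^\vee\to F^{2e*}H^\vee\to\cdots\bigr).
\]
This is an exact contravariant functor with $F^{e*}\cH(H)\cong\cH(H)$. The module
$\cH(H)$ is unchanged if $\varphi$ is replaced by a power, and it vanishes exactly
when $\varphi$ is nilpotent.\footnote{In \cite{Lyu97} this is stated for $e=1$.
For any $e$, exactness follows from that of Matlis duality and of $F^{e*}$. Since
$H^\vee$ is finitely generated, the limit vanishes exactly when some map
$H^\vee\to F^{re*}H^\vee$ is zero, that is, when $\varphi^r=0$.} For the natural
Frobenius actions one has
$\cH\bigl(H^r_{\mathfrak m}(T/I)\bigr)\cong H^{\dim T-r}_I(T)$.

\begin{proof}[Proof of Theorem \ref{thm.monodromy}]
Shrinking $S$ changes neither length. So we may assume that $S$ is closed in an
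affine space and that $Y\subseteq S\times\PP^N$ is embedded by a multiple of the
ample class. Let $Z\subseteq S\times\Aff^{N+1}\subseteq\Aff^n$ be the affine cone
over $Y$ and $I$ its ideal. We identify $S$ with the vertex section, and put
\[
    b=\dim S,\qquad M=H^{n-b-i-1}_I(R).
\]

\emph{The composition factors in characteristic zero.} Under the Riemann--Hilbert
correspondence \cite{HTT}, $M$ corresponds to the Verdier dual of the perverse
cohomology sheaf $\pH^{b+i+1}(\CC_Z)$. Let $\iota\colon Z\setminus S\to Z$ be the
inclusion. The restriction of $R^r\iota_*\CC$ to $S$ is the local system formed by
the $r$th cohomology of the punctured cones. For $r=0$ this is $\CC$, and for
$1\le r\le d$ it is $\cP^r$, by the Gysin sequence and the hard Lefschetz theorem.
The intersection complex of $Z$ is
$\mathrm{IC}_Z=(\tau_{\le d}R\iota_*\CC)[b+d+1]$. Hence there is a triangle
\[
    \CC_Z\longrightarrow\mathrm{IC}_Z[-b-d-1]\longrightarrow E
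    \xrightarrow{\ +1\ },
\]
in which $E$ is supported on $S$, with cohomology sheaves $\cP^r$ in the degrees
$1\le r\le d$. Thus $\pH^{b+r}(E)=\cP^r[b]$. The long exact sequence shows that
$\pH^{b+i+1}(\CC_Z)$ is $\cP^i[b]$ if $i<d$, and is an extension of
$\mathrm{IC}_Z$ by $\cP^d[b]$ if $i=d$. So the number of composition factors of
$M$ with support $S$ is the length of $\cP^i$, and any other factor has support
$Z$.

By Theorem~\ref{thm.supports} it now suffices to prove, for almost all $s$, that
$M_s$ has at least $l$ composition factors with support $S_s$, where $l$ is the
length of $V^i_s\otimes\overline{\FF}_p$.

\emph{From subrepresentations to Frobenius stable submodules.} From now on
$R=k_s[x]$. For almost all $s$, the ring $B=R/I_s$ is graded by the cone
variables, $B_0$ is the coordinate ring of the $b$--dimensional variety $S_s$, and
$\Proj B=Y_s$. Let $\fp\subseteq R$ be the prime of $S_s$ and $T$ the completion of
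$R_\fp$, so that $\dim T=n-b$. Since $i\ge1$,
\[
    H:=H^{i+1}_{\fp T}(T/I_sT)
    =\bigoplus_{\mu\in\ZZ}H^i\bigl(Y_\kappa,\mathcal O(\mu)\bigr),
    \qquad \cH(H)=M_s\otimes_RT .
\]
Frobenius maps the summand $H_\mu$ to $H_{p\mu}$, and $H_{\ge0}$ has finite length
by Serre vanishing. By Artin--Schreier theory $V^i_s$ is the space of Frobenius
fixed vectors in $H_0\otimes_\kappa\kappa^{\mathrm{sep}}$, and the map
$V^i_s\otimes_{\FF_p}\kappa^{\mathrm{sep}}\to
H_0\otimes_\kappa\kappa^{\mathrm{sep}}$ is injective.

Choose $q=p^e$ such that $V^i_s\otimes\FF_q$ has a chain of subrepresentations
$V_0\subsetneq\dots\subsetneq V_l$. Note that $\FF_q\subseteq\kappa$. By Galois
descent
$V_\nu\otimes_{\FF_q}\kappa^{\mathrm{sep}}=W_\nu\otimes_\kappa\kappa^{\mathrm{sep}}$
for a subspace $W_\nu\subseteq H_0$. Since $F^e$ fixes $V_\nu$ pointwise, $W_\nu$
is stable under $F^e$, and $F^e$ is not nilpotent on $W_\nu/W_{\nu-1}$. The modules
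$G_\nu=W_\nu\oplus H_{>0}$ form a chain of $F^e$--stable submodules of $H$ of
finite length.

\emph{From Frobenius stable submodules to $D$--submodules.} Let $N_\nu$ be the
kernel of
\[
    M_s\longrightarrow\cH(H)\longrightarrow\cH(G_\nu).
\]
The monomials $x^\alpha$ with exponents less than $q$ are a basis of $T$ over
$T^q$, so $F^{e*}$ of a $T$--module is the same over $T$ and over $R$. The
displayed maps are compatible with the isomorphisms between these modules and
their pullbacks by $F^{e}$. As $F^{e*}$ is exact, $N_\nu=R\cdot F^{re}(N_\nu)$ for
every $r\ge1$. An operator $\Psi$ which is linear over $R^{q^r}$ sends
$w\,F^{re}(m)$ to $\Psi(w)F^{re}(m)$, and every element of $D$ is such an operator
for some $r$. Hence $N_\nu$ is a $D$--submodule.

Every element of $\cH(G_\nu)$ is killed by a power of $\fp$, so its
$R_\fp$--submodules are $T$--submodules. Therefore $(M_s)_\fp\to\cH(G_\nu)$ is
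surjective, and
\[
    (N_{\nu-1}/N_\nu)_\fp\cong\cH(G_\nu/G_{\nu-1})=\cH(W_\nu/W_{\nu-1}).
\]
This module is nonzero and supported at $\fp$. So $\fp$ is an associated prime of
each of the $l$ quotients $N_{\nu-1}/N_\nu$, and each of them has a composition
factor with support $S_s$.
\end{proof}

\section{Frobenius descent and degrees}\label{sec.descent}

It remains to prove Proposition~\ref{prop.small}. Two known techniques enter. The
first is Frobenius descent \cite{Haa}, which Blickle \cite{Bli} applied to chains
of $D$--submodules in order to show that $f^{-1}$ generates $R_f$; see also
\cite{ABL}. The second is the fact that extracting $q$th roots divides degrees by
$q$, as used by Anderson \cite{And} and in \cite{BMS}. B\o gvad \cite{Bog} proved
that local cohomology has finite length by a count of this kind. What we need is
that a whole chain can be moved so that each step is detected, with its associated
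prime, in a space which does not depend on $p$. We verify the necessary case of
descent directly.

Let $k$ have characteristic $p>0$ and let $q=p^e$. Recall that
$D=\bigcup_q\operatorname{End}_{R^q}(R)$, and that an $R^q$--linear operator acts
on $R_h$ through its unique $(R_h)^q$--linear extension. Every $u\in R_h$ has a
unique expansion
\[
    u=\sum_\alpha x^\alpha u_\alpha^q,\qquad u_\alpha\in R_h,\quad
    \alpha\in\{0,\dots,q-1\}^n .
\]
The maps $u\mapsto u_\alpha$ and $F^e\colon u\mapsto u^q$ are additive and commute
with localization. So they commute with $d'$ and $d''$ and induce maps on $M$.
Thus every $m\in M$ has a unique expansion $m=\sum_\alpha x^\alpha F^e(m_\alpha)$,
and $(w^qm)_\alpha=w\,m_\alpha$ for $w\in R$.

\begin{lemma}\label{lem.descent}
For a $D$--submodule $N\subseteq M$ put
$N^{(e)}=\{\,m\in M\mid F^e(m)\in N\,\}$. Then $N^{(e)}$ is a $D$--submodule, and
an element $m$ lies in $N$ if and only if all $m_\alpha$ lie in $N^{(e)}$.
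\end{lemma}
\begin{proof}
Let $\Psi\in D$ be linear over $R^{q'}$. The formula
$\widetilde\Psi(u)=\Psi(u_0)^q$ defines an operator which is linear over $qq'$th
powers, on $R$ and on every $R_h$. Hence $\widetilde\Psi\in D$, and
$F^e(\Psi m)=\widetilde\Psi F^e(m)$ for $m\in M$. This proves the first assertion.

The operator $u\mapsto u_\alpha^q$ is linear over $q$th powers, so it belongs to
$D$. Therefore $m\in N$ implies $F^e(m_\alpha)\in N$. The converse is clear from the
expansion of $m$.
\end{proof}

Define the degree of a fraction as the degree of its numerator minus that of its
denominator. If $u=w/h^q$ with $w\in R$, then $u_\alpha=w_\alpha/h$. The polynomials
$x^\alpha w_\alpha^q$ have no monomials in common, so each has degree at most
$\deg w$. Consequently
\begin{equation}\label{eq.degree}
    u\in h^{-q}R\quad\Longrightarrow\quad u_\alpha\in h^{-1}R
    \ \text{ and }\ \deg u_\alpha\le\frac{\deg u-|\alpha|}{q}.
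\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.small}]
For each $\nu$ choose $v_\nu\in N_\nu$ with $(N_{\nu-1}:v_\nu)=Q_\nu$, and represent
it by a pair as in \eqref{eq.pair}. Take $q=p^e$ so large that every entry
$u\in R_h$ of these finitely many pairs satisfies
\[
    u\in h^{-q}R\qquad\text{and}\qquad\deg u+n<q .
\]
Put $N'_\nu=N_\nu^{(e)}$. Fix $\nu$ and write $v=v_\nu$. By
Lemma~\ref{lem.descent} the components $v_\alpha$ lie in $N'_\nu$. They are small
by \eqref{eq.degree}, because degrees are integers.

For $w\in R$ we have $w\in Q_\nu$ if and only if $w^qv\in N_{\nu-1}$. By
Lemma~\ref{lem.descent} this holds if and only if $wv_\alpha\in N'_{\nu-1}$ for all
$\alpha$. So
\[
    Q_\nu=\bigcap_\alpha\,(N'_{\nu-1}:v_\alpha).
\]
Being prime, $Q_\nu$ equals one of these finitely many ideals. Let $m_\nu$ be the
corresponding component. This gives (a), and shows that the new chain is strict.

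Now let $Q_\nu$ be maximal. A translation of the coordinates changes neither
degrees nor the modules $N^{(e)}$, so in choosing $m_\nu$ we may assume
$Q_\nu=(x_1,\dots,x_n)$. If $\alpha_\mu<q-1$ for some $\mu$, then $v_\alpha$ is one
of the components of $x_\mu v\in N_{\nu-1}$, and so $v_\alpha\in N'_{\nu-1}$. Hence
$m_\nu$ is the component with $\alpha=(q-1,\dots,q-1)$. For this $\alpha$,
\eqref{eq.degree} gives
\[
    \deg u_\alpha\le-n+\frac{\deg u+n}{q}<-n+1
\]
for every entry $u$, which is (b).
\end{proof}

\end{document}
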